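# Pooling without the Imputer: Exact Variances under Uncongeniality and the Necessity of Information-Anchoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity analyses of clinical trials, like most uses of multiple imputation, pair an imputation model with an analysis that is not congenial to it. Rubin's rules then generally miss the repeated-sampling variance of the pooled estimate. The general remedies either need more from the imputer, or settle for an upper bound. We show that for likelihood-based imputation under missing at random, nothing more is needed. One explicit rule, computed from the completed data sets, estimates the true variance consistently without knowledge of the imputation model. It allows any asymptotically linear analysis, general missingness patterns under an overlap condition and, in important cases, a misspecified imputer. It extends to $\delta$-based and copy reference imputation when the analyst is told which was used. We then find, for any linear restriction known to hold for the imputer's score, the exact range of variances consistent with the imputations, and the smallest conservative rule. With no such knowledge this rule strictly improves the bound of Xie and Meng. Finally, in a two-arm trial, we show that a rule which cannot tell reference-based from $\delta$-based imputation is forced to report about the information-anchored variance, or more.

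## 1. Introduction

When patients leave a trial, the robustness of its conclusions is often explored by imputing their outcomes under a new assumption and repeating the primary analysis. In reference-based imputation (Carpenter et al., 2013), that assumption is expressed through another trial arm. Cro et al. (2019) call a sensitivity analysis *information-anchored* if it loses the same proportion of information to missing data as the primary analysis. They argue that Rubin's (1987) rules have approximately this property. However, Rubin's variance can then far exceed the repeated-sampling variance, and there is continuing disagreement about which to report (Seaman et al., 2014; Bartlett, 2023).

Behind this lies an older problem. Rubin's variance can be too large or too small when imputer and analyst are *uncongenial* (Fay, 1992; Meng, 1994). The general corrections all require the imputer's help:

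- Robins and Wang (2000) need the scores of the imputation model, as does the recent extension by Yu et al. (2026).
- The bootstrap needs new imputations for every resample (Bartlett and Hughes, 2020).
- Yang and Kim (2016), for one incomplete variable, need the observed values to be imputed as well.

Kim et al. (2006) correct the bias for imputations that are linear in the observed values and have a particular covariance structure. For an analyst who holds only the completed data sets, the best general result we know is that of Xie and Meng (2017). If $W$ and $B$ are the within- and between-imputation variances and the imputation model is correct, the true variance $V$ is at most $(\sqrt W+\sqrt B)^2$.

A version of Fay's example suggests that much more is possible. A normal outcome with unit variance has the same mean inside and outside a subgroup forming one tenth of the sample. It is missing completely at random with probability $\pi=1/2$, and the analyst estimates the subgroup mean. Multiply all variances by the sample size.

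If the imputer fits a separate mean for the subgroup, then $W=B=10$ and $V=20$, as Rubin's rule says. If the imputer fits a common mean, then $W=10$ and $B=5.5$. Rubin's rule gives $15.5$ and the Xie–Meng bound gives $30.3$, whereas $V=6.5$. Yet in both cases
$$V=(2/\pi-1)B-W. \tag{1}$$
The analyst can use (1) without knowing which model was fitted.

This paper has three aims:

1. To show that (1) reflects a general fact. Under ignorable imputation, the completed data sets determine the influence of each record on the pooled estimate, and hence $V$ (Theorem 1).
2. To determine exactly when $V$ can be recovered, and to find the best conservative rule when it cannot (Theorem 2).
3. To derive information-anchoring from a requirement of frequentist validity (Corollary 3).

The closest earlier work is Yang and Kim (2016). From it we take the device of subtracting a record-level variance from the between-imputation variance, and (1) can be deduced from its bias formula. The expression for $V$ in Lemma 1 is essentially that of Robins and Wang (2000). Giordano and Broderick (2023) obtain influence functions from posterior covariances with a known log-likelihood. The new step here is to recover the imputer's unknown score from the imputations by solving a linear inverse problem, for which we use Tikhonov regularisation (Engl et al., 1996).

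Section 2 describes what the imputations reveal. Section 3 gives the exact rule, and Section 4 treats optimality and information-anchoring. Section 5 is a numerical illustration and Section 6 a discussion. Longer proofs are in the Appendix.

## 2. What the Imputations Reveal

Let $Z$ be a complete record, including its missingness pattern, and let $O$ be its observed part. The data $O_1,\dots,O_n$ are independent and identically distributed (i.i.d.). The imputer draws parameters $\theta_1,\dots,\theta_m\in\mathbb R^p$, where $m\ge2$. Completed records $Z_{ik}$ are then drawn independently from distributions $q_{\theta_k}(\cdot\mid O_i)$. The *release* consists of the $O_i$ and the $Z_{ik}$. The analyst is not given $q_\theta$, $p$ or the $\theta_k$.

Let $\theta^*$ be the limit of the draws, and let $P$ be the law of a record completed from $q_{\theta^*}$. We write $Pf$ for an expectation, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(P)$. Two orthogonal projections split a function into its observed and imputed parts:
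$$\mathsf Ef=E_P(f\mid O),\qquad \mathsf Qf=f-\mathsf Ef .$$

**Condition 1 (imputer).** There are $s\in L^2(P)^p$ with $Ps=0$, and a positive definite matrix $A$, such that:

(i) the law of a record completed from $q_\theta$ is differentiable in quadratic mean at $\theta^*$, with score $\mathsf Qs$;

(ii) given the data, the $\sqrt n(\theta_k-\theta^*)$ are i.i.d., and the total variation distance between their law and
$$N\Big(A^{-1}n^{-1/2}\sum_i\mathsf Es(O_i),\ A^{-1}\Big)$$
tends to zero in probability.

This describes regular Bayesian imputation. The function $s$ is the complete-data score and $\mathsf Es$ is the observed-data score. Part (ii) is the conclusion of the Bernstein–von Mises theorem, for correct models (van der Vaart, 1998, Theorem 10.1) and for misspecified ones (Kleijn and van der Vaart, 2012). We call the imputer *calibrated* if $A=P(\mathsf Es\,\mathsf Es^T)$, as holds when the model is correct.

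**Condition 2 (analyst).** Applied to an i.i.d. sample $Z_1,\dots,Z_n$ from $P$, the analysis returns an estimate $\hat\tau$ and estimated influence values $\hat\varphi_i$ with
$$\hat\tau=\tau+n^{-1}\sum_i\varphi(Z_i)+o_p(n^{-1/2}),\qquad n^{-1}\sum_i\{\hat\varphi_i-\varphi(Z_i)\}^2=o_p(1),$$
where $\varphi\in L^2(P)$ and $P\varphi=0$.

The $\hat\varphi_i$ are the terms of the usual sandwich variance. No relation between the two conditions is assumed. Let $\hat\tau_k$ and $\hat\varphi_{ik}$ be the output from data set $k$, and let $\bar\tau$ be the mean of the $\hat\tau_k$. A dot in a subscript denotes an average. Define
$$h=s^TA^{-1}P(s\,\mathsf Q\varphi),\qquad B(f,g)=\langle\mathsf Qf,\mathsf Qg\rangle+P(\mathsf Qf\,s^T)A^{-1}P(s\,\mathsf Qg),$$
$$W=\|\varphi\|^2,\qquad D=\|\mathsf Q\varphi\|^2,\qquad B=B(\varphi,\varphi),\qquad V=\|\mathsf E\varphi+\mathsf Eh\|^2 .$$

The *$\delta$-shift* of an imputer replaces each $\theta_k$ by $\theta_k+\delta/\sqrt n$. We take $\delta=0$ unless a shift is mentioned. Let $P_n^0$ be the law the release would have if every $\theta_k$ were $\theta^*$, and put $\Delta_k(f)=n^{-1/2}\sum_i\mathsf Qf(Z_{ik})$.

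**Lemma 1.** Assume Conditions 1 and 2, fix $m$ and $\delta$, and let $n\to\infty$.

(a) The law of the release is contiguous to $P_n^0$.

(b) For square-integrable $f$ with values in a separable Hilbert space, the differences $\Delta_k(f)-\Delta_\cdot(f)$ converge jointly in distribution to $F_k(f)-F_\cdot(f)$. Here $F_1,\dots,F_m$ are independent centred Gaussian processes with covariance $B(\cdot,\cdot)$.

(c) $\sqrt n(\bar\tau-\tau)$ converges in distribution to $N\{P(\mathsf Q\varphi\,s^T)\delta,\ V+B/m\}$.

*Proof:* Appendix A.1. □

Thus $V$ depends on the imputer's fitting through $\mathsf Eh$. The variation between imputations displays the other part of $h$, because for every $f$
$$B(f,\varphi)-\langle\mathsf Qf,\mathsf Q\varphi\rangle=\langle f,\mathsf Qh\rangle. \tag{2}$$
For a calibrated imputer we also have
$$\|\mathsf Eh\|^2=\langle\varphi,\mathsf Qh\rangle=B-D. \tag{3}$$
The question is therefore whether $\mathsf Qh$ determines $h$. For an ignorable imputer, $h$ is the same function of the variables whether they were observed or imputed. We can then hope to learn it from the imputed values and evaluate it at the observed ones.

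As is usual for multiple imputation, we let $n\to\infty$ and then $m\to\infty$. We write $\xi_{n,m}\rightsquigarrow\xi$ if $\lim_m\limsup_n\Pr(|\xi_{n,m}-\xi|>\epsilon)=0$ for every $\epsilon>0$.

## 3. Exact Pooling from the Completed Data Sets

The analyst chooses functions $b=(b_1,b_2,\dots)$ of a record, with $\sup_z\sum_lb_l(z)^2<\infty$. Let $\mathcal S$ be their closed span in $L^2(P)$. The analyst may also name an event $\mathcal U$, determined by $O$ and possibly empty, on which a record carries no information about $\theta$. The imputer is *compatible* if the components of $s$ lie in $\mathcal S$ and $\mathsf Es=0$ on $\mathcal U$.

This need not involve any knowledge of the model. Let $C_1,C_2,\dots$ list the rectangles with rational corners, and let $b_l$ be $2^{-l}$ times the indicator that the study variables lie in $C_l$. Then $\mathcal S$ contains every square-integrable function of those variables, and hence the score of every ignorable imputer.

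Write $\Pi$ for orthogonal projection onto a subspace. Define an operator on $\mathcal S$ and its null space by
$$K=\Pi_{\mathcal S}(\mathsf Q+1_{\mathcal U}\mathsf E),\qquad \mathcal N=\{f\in\mathcal S:\ \mathsf Qf=0,\ 1_{\mathcal U}f=0\}.$$
Then $0\le K\le I$, and $Kh=\Pi_{\mathcal S}\mathsf Qh$ for a compatible imputer. The space $\mathcal N$ holds the directions that the imputations do not display.

### 3.1 Theoretical Results

For arrays $f_{ik}$ and $g_{ik}$, such as $b_{ik}=b(Z_{ik})$, put
$$\hat\Sigma(f,g)=\frac1{nm}\sum_{i,k}f_{ik}g_{ik}^T,\qquad \hat D(f,g)=\frac1{n(m-1)}\sum_{i,k}(f_{ik}-f_{i\cdot})(g_{ik}-g_{i\cdot})^T.$$
Let $\hat W=\hat\Sigma(\hat\varphi,\hat\varphi)$, $\hat D=\hat D(\hat\varphi,\hat\varphi)$ and $\hat B=n(m-1)^{-1}\sum_k(\hat\tau_k-\bar\tau)^2$. Let $\hat\Sigma=\hat\Sigma(b,b)$. Let $\hat K$ be $\hat D(b,b)$, with the contribution of each record in $\mathcal U$ replaced by its contribution to $\hat\Sigma$.

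With $\lambda=n^{-1/5}$ and $\eta=m^{-1/3}$, the pooling rule is
$$\hat c=\frac n{m-1}\sum_k(b_{\cdot k}-b_{\cdot\cdot})(\hat\tau_k-\bar\tau)-\hat D(b,\hat\varphi),\qquad \hat R=(\hat K+\eta\hat\Sigma+\lambda I)^{-1},$$
$$\hat\beta=(\hat\Sigma+\eta I)^{-1}\hat\Sigma\hat R\hat c,\qquad \hat h=\hat\beta^Tb,\qquad \hat V=\frac1n\sum_i(\hat\varphi_{i\cdot}+\hat h_{i\cdot})^2. \tag{4}$$
The vector $\hat c$ estimates (2) at $f=b$, and $\hat h$ is a regularised solution of that equation.

**Theorem 1.** Assume Conditions 1 and 2, and let the imputer be compatible. It need not be calibrated. Put $h_0=h-\Pi_{\mathcal N}h$. Then, under any fixed shift,
$$\|\hat h-h_0\|\rightsquigarrow0,\qquad \hat V\rightsquigarrow V_0:=\|\mathsf E\varphi+\mathsf Eh_0\|^2 .$$
In particular, if $h\perp\mathcal N$ then $\hat V\rightsquigarrow V$. If also $V>0$ and there is no shift, the interval $\bar\tau\pm z_{1-\alpha/2}\{(\hat V+\hat B/m)/n\}^{1/2}$ covers $\tau$ with limiting probability $1-\alpha$.

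*Proof:* Appendix A.2. □

We now check the condition $h\perp\mathcal N$. Let $X$ denote the variables that are always observed, and let $Y=(Y_1,\dots,Y_J)$ be the others. An *ignorable* imputer fits a model $p_\theta(y\mid x)$, so $s$ is a function of $(X,Y)$. We say there is *overlap* if the following hold:

- Under $P$, the law of $Y$ given $X$ has a positive density with respect to a product measure. The imputation distributions have positive densities with respect to the corresponding factors.
- For each $j$, $P(Y_j\text{ is missing}\mid X,Y)>0$ almost surely.

The missingness need not be monotone, and its probabilities need not be bounded away from zero.

**Corollary 1.** Assume Conditions 1 and 2 for an ignorable imputer, and let $\mathcal S$ consist of all square-integrable functions of $(X,Y)$. Then $\hat V\rightsquigarrow V$ in each of the following cases.

(a) There is overlap, the data are missing at random (MAR), the imputation model is correct, and $\mathcal U$ is empty.

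(b) There is overlap, no variable is always observed, and $\mathcal U$ is empty.

(c) $\mathcal U$ is the event that all of $Y$ is missing, and $P(\mathcal U\mid X,Y)>0$ almost surely.

In (b) and (c), the imputation model and the MAR assumption may both be false.

*Proof:* Appendix A.3. □

Case (c) includes a single incomplete variable, and trials in which patients may leave directly after baseline.

Controlled imputation is covered when its type is known. For the $\delta$-method, which adds known constants to MAR imputations, the analyst subtracts those constants before evaluating $b$. Corollary 1 then applies, since $\varphi$ is allowed to depend on the missingness pattern.

For copy reference imputation, let dropout be monotone and write $H_j=(X,Y_1,\dots,Y_{j-1})$, where $X$ excludes the arm. The imputer fits models $p_\theta(y_j\mid H_j)$ to the reference arm and uses them for every missing value. Let $I_j=1$ if the patient is in the reference arm or $Y_j$ is missing, and $I_j=0$ otherwise.

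**Corollary 2.** Assume Conditions 1 and 2 for copy reference imputation. Suppose the reference arm data are MAR, the models for that arm are correct, and $P(Y_j\text{ is missing}\mid H_j,I_j=1)>0$ almost surely for each $j$. Let $\mathcal U$ be empty, and let $\mathcal S$ be the closed span of all square-integrable functions $I_jf(H_{j+1})$, $j=1,\dots,J$. Then $\hat V\rightsquigarrow V$.

*Proof:* Appendix A.3. □

Theorem 1 gives no rate in $m$. Under one further condition, a simpler rule has the same order of Monte Carlo error as Rubin's. Put $\hat d=\hat\Sigma(b,\hat\varphi)$.

**Proposition 1.** Assume Conditions 1 and 2 for a calibrated, compatible imputer, with $\mathcal U$ empty and $h\perp\mathcal N$. Suppose that $\Pi_{\mathcal S}\varphi-\Pi_{\mathcal N}\varphi=KG$ for some $G\in\mathcal S$.

(a) Suppose the mean square in Condition 2 is $O_p(n^{-1})$, and take $\eta=1/m$. As $n\to\infty$, the statistic $\hat W-\hat B+2\hat d^T\hat R\hat c$ converges in distribution. Its limit has mean $V+O(1/m)$ and variance $O(1/m)$.

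(b) If $\varphi\in\mathcal S$, then
$$V=2B(G,\varphi)-(W+B)+2\|\Pi_{\mathcal N}\varphi\|^2. \tag{5}$$

*Proof:* Appendix A.4. □

### 3.2 Further Comments

(a) Suppose that $Y$ is missing as a block with probability $\pi(X)$, in case (a) of Corollary 1. Then $Kf=\pi(X)\{f-E(f\mid X)\}$. So we may take $G=\varphi/\pi(X)$ in (5), provided it is square-integrable. For constant $\pi$ this gives
$$V=(2/\pi-1)B-W+2\operatorname{var}\{E(\varphi\mid X)\},$$
of which (1) is a special case.

(b) Overlap matters only in the groups from which the imputer borrows. Suppose a trial has a complete reference arm, and the active arm is imputed from its own data. Then $h$ vanishes in the reference arm, and overlap is needed in the active arm only.

(c) Under misspecification, $\tau$ is the limit of the pooled estimate and may differ from the scientific target. A variance formula cannot remove this bias.

(d) The estimate $\hat h$ is linear in the analyst's output. For a vector estimand, replacing the square in (4) by an outer product therefore estimates the whole covariance matrix.

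### Summary

An analyst who knows only that the imputer was ignorable can recover the repeated-sampling variance from the release, under the conditions of Corollary 1. The same holds for the $\delta$-method and for copy reference, once the analyst is told which assumption was made.

## 4. Optimal Pooling and Information-Anchoring

We next ask what is possible when $h\perp\mathcal N$ fails. Throughout this section imputers are calibrated, $\mathcal U$ is empty, and $1\in\mathcal S$.

A *pooling rule* is any statistic of the release. It is *stable* at an imputer if it has the same constant limit, in the sense $\rightsquigarrow$, under every shift. It is *conservative* for an imputer if, under every shift, $\lim_m\limsup_n\Pr(\text{rule}<V-\epsilon)=0$ for all $\epsilon>0$. Shifts do not change $V$, and making them is the purpose of a $\delta$-based sensitivity analysis. By Lemma 1, Rubin's rule and the Xie–Meng rule are stable.

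Call two imputers for the same data *twins* if they share $q_\theta$, $\theta^*$ and $A$. Put
$$a_\varphi=\|\Pi_{\mathcal N}\varphi\|,\qquad a_h=\|\Pi_{\mathcal N}h\|,\qquad V_\pm=V_0+a_h^2\pm2a_\varphi a_h .$$
With $\eta=m^{-1/3}$, we estimate these by
$$\hat a_\varphi^2=\eta\,\hat d^T\hat R\hat d,\qquad \hat a_h^2=\max\Big\{0,\ \hat B-\hat D-\frac1n\sum_i\hat h_{i\cdot}^2\Big\},\qquad \hat V_\pm=\hat V+\hat a_h^2\pm2\hat a_\varphi\hat a_h .$$

**Theorem 2.** Assume Conditions 1 and 2 for a calibrated, compatible imputer.

(a) $V_-\le V\le V_+$, and $\hat V_\pm\rightsquigarrow V_\pm$ under every shift.

(b) The imputer has a compatible twin with variance $V_+$, and another with variance $V_-$.

(c) Let $\Pr_\delta$ and $\Pr'_\delta$ be the laws of the release under the $\delta$-shifts of the imputer and of any twin. For every $m$, every $\rho>0$ and all events $\mathcal A_n$,
$$\limsup_n\Big|\int\{\Pr\nolimits_\delta(\mathcal A_n)-\Pr\nolimits'_\delta(\mathcal A_n)\}\,N(d\delta;0,\rho^2I)\Big|\le\frac{(\operatorname{tr}A^{-1})^{1/2}}\rho .$$
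Consequently, if a rule is stable at the imputer and conservative for the twin, its limit is at least the twin's variance.

*Proof:* Appendix A.5. □

So $\hat V_+$ is conservative for every calibrated, compatible imputer, and no stable rule with this property has a smaller limit. A rule can be consistent for an imputer and all its compatible twins, under all shifts, **if and only if $a_\varphi a_h=0$**.

If the analyst knows nothing about the imputer, then $\mathcal S=L^2(P)$ and $\mathcal N$ is the range of $\mathsf E$. In this case $V_0=a_\varphi^2=W-D$ and $a_h^2=B-D$, so
$$V_\pm=\big(\sqrt{W-D}\pm\sqrt{B-D}\big)^2. \tag{6}$$
This is estimated from $\hat W$, $\hat B$ and $\hat D$ with no tuning. The upper end is strictly below the Xie–Meng bound whenever $D>0$, and by Theorem 2 it cannot be improved.

Now consider a two-arm trial with one normal outcome of known variance $\sigma^2$, analysed by the difference in means. The reference arm is complete. Active patients drop out completely at random with probability $\pi$. Let $\gamma\ge1$ be the limiting ratio of the number of reference patients, $n_r$, to the number of active completers, $n_o$.

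Imputer $\kappa$ puts flat priors on the arm means and draws the missing outcomes from
$$N\{\kappa\mu_a+(1-\kappa)\mu_r,\ \sigma^2\}.$$
Here $\kappa\in[0,1]$ is the fraction of the treatment effect maintained after dropout (White et al., 2020). The choice $\kappa=0$ is jump to reference. The choice $\kappa=1$ is MAR imputation, whose shifts form the $\delta$-method.

Suppose $\mu_a=\mu_r$. The complete data then have the same law under the primary and sensitivity assumptions. Hence the information-anchored variance $V_{\rm anch}$ equals the variance of the primary MAR estimate.

**Corollary 3.** Suppose a pooling rule is stable at jump to reference and conservative for imputer $\kappa^*=2/(1+\gamma)$. Then its limit under jump to reference is at least
$$\Big(1-\pi\,\frac{\gamma-1}{\gamma+1}\Big)^2V_{\rm anch}. \tag{7}$$
When $\gamma=1$, being conservative for the $\delta$-method alone forces a limit of at least $V_{\rm anch}$.

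*Proof:* Let $\theta$ be the mean of the imputation distribution, and let $\bar Y_o$ and $\bar Y_r$ be the observed arm means. The posterior of $\theta$ is normal, with mean $\kappa\bar Y_o+(1-\kappa)\bar Y_r$ and variance $\sigma^2\{\kappa^2/n_o+(1-\kappa)^2/n_r\}$. So Condition 1 holds with $p=1$, and the imputer is calibrated.

All these imputers share $q_\theta$ and $\theta^*$. Imputer $\kappa$ has the same $A$ as imputer $0$ when $\gamma\kappa^2+(1-\kappa)^2=1$, which holds at $\kappa^*$. These two are therefore twins.

As $m\to\infty$ the pooled estimate becomes $(1-\hat\pi+\hat\pi\kappa)(\bar Y_o-\bar Y_r)$, where $\hat\pi$ is the observed dropout rate. Its asymptotic variance is $(1-\pi+\pi\kappa)^2V_{\rm anch}$, which equals (7) at $\kappa^*$. Now apply Theorem 2(c). □

Cro et al. (2019) remark that anchoring improves when the reference model is estimated from $n_o$ patients. This corresponds to $\gamma=1$, where jump to reference and MAR imputation are twins.

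## 5. Numerical Illustration

Take equal allocation in the trial above, so that $\gamma=1/(1-\pi)$. Measure variances in units of $\sigma^2$ divided by the arm size. Under jump to reference,
$$W=2,\quad D=\pi,\quad B=\pi+\pi^2,\quad V=(1-\pi)(2-\pi),\quad V_{\rm anch}=\frac{2-\pi}{1-\pi}.$$

**Table 1.** Limiting variances under jump to reference, computed from the formulae above.

| $\pi$ | Repeated sampling | Lower bound (7) | Rubin | Anchored | Optimal bound (6) | Xie–Meng |
|---|---|---|---|---|---|---|
| 0.1 | 1.71 | 2.09 | 2.11 | 2.11 | 2.19 | 3.05 |
| 0.2 | 1.44 | 2.15 | 2.24 | 2.25 | 2.38 | 3.63 |
| 0.3 | 1.19 | 2.18 | 2.39 | 2.43 | 2.57 | 4.16 |
| 0.4 | 0.96 | 2.16 | 2.56 | 2.67 | 2.77 | 4.68 |

The anchored variance lies between the two bounds derived here. The smallest variance that is safe for every calibrated imputer exceeds it by at most 6%, while the Xie–Meng bound exceeds it by 44% to 75%. The repeated-sampling variance lies well below (7), so a stable rule can report it only by giving up validity for some other imputers.

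## 6. Discussion

We have shown that uncongeniality alone does not put the true variance beyond the analyst's reach. Under ignorable imputation with overlap, the release already contains the information that score files and over-imputations were designed to supply. What can defeat the analyst is borrowing that leaves no trace in the imputed values. The quantity $a_h$ measures this borrowing, and Theorem 2 gives its exact cost.

This also clarifies the disagreement over reference-based imputation. The repeated-sampling variance is available to an analyst who knows where the imputer borrowed from, as in Corollary 2. Something close to the information-anchored variance is required of a rule that must work without this knowledge. Which to report for a given trial remains a scientific choice, but both have a frequentist justification.

The results have limits. They assume independent records and a regular imputation model of fixed, though unknown, dimension. They do not cover predictive mean matching or chained equations with incompatible conditional models. With always-observed covariates and a misspecified ignorable imputer, we have proved exactness only in case (c) of Corollary 1. Corollary 3 is proved for one visit and no treatment effect. Finally, we have not studied finite-sample behaviour, and the general rule (4) may need many more imputations than are customary.

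## Appendix: Proofs

### A.1 Proof of Lemma 1

Put $\Delta_0(f)=n^{-1/2}\sum_i\{\mathsf Ef(O_i)-Pf\}$, and let $t_k=\sqrt n(\theta_k-\theta^*)$, including any shift. By Condition 1(ii) we may assume that, given the data, the $t_k$ are exactly $N\{A^{-1}\Delta_0(s)+\delta,A^{-1}\}$. This changes the joint law by $o(1)$ in total variation.

Under $P_n^0$ the rows $(O_i,Z_{i1},\dots,Z_{im})$ are i.i.d., and $\Delta_0,\dots,\Delta_m$ are mutually uncorrelated. By the central limit theorem in Hilbert space, they converge to independent centred Gaussian processes $G_0,\dots,G_m$. The covariance is $\operatorname{cov}(\mathsf Ef,\mathsf Eg)$ for $G_0$, and $\langle\mathsf Qf,\mathsf Qg\rangle$ for the others.

Adjoin independent standard normal vectors $t_k$ to $P_n^0$. Quadratic mean differentiability gives local asymptotic normality (van der Vaart, 1998, Theorem 7.2), which we apply for each $k$ and each fixed value of $t_k$. Writing $N(t;\cdot,\cdot)$ for a normal density, the likelihood ratio of the actual joint law of the $t_k$ and the release is
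$$\prod_{k=1}^m\frac{N\{t_k;A^{-1}\Delta_0(s)+\delta,A^{-1}\}}{N(t_k;0,I)}\exp\Big\{t_k^T\Delta_k(s)-\tfrac12t_k^TP(\mathsf Qs\,\mathsf Qs^T)t_k+o_p(1)\Big\}.$$
Its limit in distribution has mean one, as is seen by integrating first over $G_1,\dots,G_m$ and then over the $t_k$. Le Cam's first lemma gives (a).

By Le Cam's third lemma (van der Vaart and Wellner, 1996, Theorem 3.10.7), limits under the actual law are obtained by tilting with this limiting ratio. The law of $G_0$ is unchanged. The limit of $t_k$ is $A^{-1}G_0(s)+\delta+\xi_k$, where $\xi_k\sim N(0,A^{-1})$. The limit of $\Delta_k(f)$ is $G_k(f)+P(\mathsf Qf\,s^T)t_k$. Here all the $G_k$ and $\xi_k$ are independent. Taking $F_k(f)=G_k(f)+P(\mathsf Qf\,s^T)\xi_k$ gives (b).

Each completed data set is an i.i.d. sample from $P$ under $P_n^0$. So Condition 2 and contiguity give
$$\sqrt n(\hat\tau_k-\tau)=\Delta_0(\varphi)+\Delta_k(\varphi)+o_p(1).$$
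The limit is $G_0(\varphi+h)+P(\mathsf Q\varphi\,s^T)\delta+F_k(\varphi)$. Averaging over $k$ gives (c). □

### A.2 Proof of Theorem 1

*Step 1: population operators.* Define $\Phi:\ell^2\to L^2(P)$ by $\Phi\beta=\beta^Tb$. This operator is Hilbert–Schmidt, and its range is dense in $\mathcal S$. Put
$$\Sigma=\Phi^*\Phi,\quad R_\lambda=(\Phi^*K\Phi+\eta\Sigma+\lambda I)^{-1},\quad T_\lambda=\Phi R_\lambda\Phi^*,\quad T=(K+\eta I)^{-1}\Pi_{\mathcal S}.$$
For $f\in L^2(P)$, the vector $x=R_\lambda\Phi^*f$ satisfies $\eta\|\Phi x\|^2\le\langle\Phi x,f\rangle$. Hence $\|T_\lambda\|\le1/\eta$. This $x$ also minimises
$$\langle\Phi x-Tf,(K+\eta I)(\Phi x-Tf)\rangle+\lambda|x|^2 .$$
By density the minimum tends to zero as $\lambda\to0$. So $T_\lambda\to T$ strongly.

*Step 2: the limit in $n$.* Fix $m$, and hence $\eta$. By contiguity, orders in probability may be checked under $P_n^0$. There $\hat\Sigma$, $\hat K$, $\hat D(b,\varphi)$ and $\hat\Sigma(b,\varphi)$ are averages of $n$ i.i.d. terms, which are square-integrable in Hilbert–Schmidt norm. Their means are $\Sigma$, $\Phi^*K\Phi$, $\Phi^*\mathsf Q\varphi$ and $\Phi^*\varphi$, and their errors are $O_p(n^{-1/2})$. Since $\hat K$ and $\hat\Sigma$ are positive semidefinite,
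$$\|\hat R\|\le\lambda^{-1},\qquad \|\hat R-R_\lambda\|=O_p(\lambda^{-2}n^{-1/2})=o_p(1).$$

We next remove the error in $\hat\varphi$. Let $\epsilon_n^2=\hat\Sigma(\hat\varphi-\varphi,\hat\varphi-\varphi)$, which is $o_p(1)$. Let $e$ be either $\hat D(b,\hat\varphi-\varphi)$ or $\hat\Sigma(b,\hat\varphi-\varphi)$. As $\hat D(f,f)\le2\hat\Sigma(f,f)$, the Cauchy–Schwarz inequality gives $|x^Te|\le2\epsilon_n|\hat\Sigma^{1/2}x|$ for all $x$. For $x=\hat Re$ we also have $\eta|\hat\Sigma^{1/2}x|^2\le x^Te$. Therefore $|\hat\Sigma^{1/2}x|\le2\epsilon_n/\eta$, and
$$e^T\hat Re\le4\epsilon_n^2/\eta,\qquad |(\hat\Sigma+\eta I)^{-1}\hat\Sigma\hat Re|\le\epsilon_n\eta^{-3/2}. \tag{8}$$

Put
$$w_k=\frac{\sqrt n(\hat\tau_k-\bar\tau)}{m-1}=\frac{\Delta_k(\varphi)-\Delta_\cdot(\varphi)}{m-1}+o_p(1).$$
These weights sum to zero, so the first term of $\hat c$ equals $\sum_kw_k\Delta_k(b)$, which is $O_p(1)$. Combining these bounds,
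$$\hat\beta=\sum_kw_k\Delta_k(g_\lambda)-P(g_\lambda\mathsf Q\varphi)+o_p(1),\qquad g_\lambda=(\Sigma+\eta I)^{-1}\Sigma R_\lambda b .$$

For $x\in\ell^2$ we have $x^Tg_\lambda=T_\lambda Ux$, where $U=\Phi(\Sigma+\eta I)^{-1}$ is Hilbert–Schmidt. By Step 1, $T_\lambda U\to TU$ in Hilbert–Schmidt norm. Equivalently, $g_\lambda$ converges in mean square to the $\ell^2$-valued function $g$ defined by $x^Tg=TUx$. Hence $\Delta_k(g_\lambda-g)=o_p(1)$. By Lemma 1(b), $\hat\beta$ converges in distribution to
$$\beta_m=\frac1{m-1}\sum_k\{F_k(g)-F_\cdot(g)\}\{F_k(\varphi)-F_\cdot(\varphi)\}-P(g\,\mathsf Q\varphi).$$
This limit does not depend on the shift.

*Step 3: the limit in $m$.* Let $\Gamma=\Phi\Phi^*$, which is trace class and injective on $\mathcal S$. Put
$$\Psi=\Gamma(\Gamma+\eta I)^{-1}=U\Phi^*.$$
Take an orthonormal basis $(e_l)$ of $\mathcal S$, and set $g_l=T\Psi e_l$. Then $\langle e_l,\Phi\beta_m\rangle$ is the sample covariance of $F_k(g_l)$ and $F_k(\varphi)$, minus $\langle\mathsf Qg_l,\mathsf Q\varphi\rangle$. By (2) its mean is $\langle g_l,\mathsf Qh\rangle=\langle g_l,Kh\rangle$. Therefore
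$$E(\Phi\beta_m)=\Psi(K+\eta I)^{-1}Kh .$$
As $\eta\to0$, the contractions $\Psi$ and $(K+\eta I)^{-1}K$ converge strongly on $\mathcal S$ to $I$ and $I-\Pi_{\mathcal N}$. So the mean tends to $h_0$.

There is a constant $C$, depending only on the imputer, with $B(f,f)\le C\|\mathsf Qf\|^2$ for all $f$. The inequality $u/(u+\eta)^2\le1/(4\eta)$ for $u\ge0$ gives
$$\|\mathsf Qg_l\|^2\le\langle g_l,Kg_l\rangle\le\frac{\|\Psi e_l\|^2}{4\eta},\qquad \sum_l\|\Psi e_l\|^2\le\frac{\operatorname{tr}\Gamma}{4\eta}.$$
The variance of a Gaussian sample covariance is at most $2/(m-1)$ times the product of the two variances. Hence
$$E\|\Phi\beta_m-E\Phi\beta_m\|^2\le\frac{CB\operatorname{tr}\Gamma}{8(m-1)\eta^2}=O(m^{-1/3}).$$
Thus $\Phi\beta_m\to h_0$ in mean square, and $\|\hat h-h_0\|\rightsquigarrow0$.

*Step 4: the variance.* The expression $n^{-1}\sum_i(\varphi_{i\cdot}+\beta^Tb_{i\cdot})^2$ is quadratic in $\beta$. For fixed $m$, its coefficients converge in norm, in probability, to those of
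$$\|\mathsf E(\varphi+\Phi\beta)\|^2+m^{-1}\|\mathsf Q(\varphi+\Phi\beta)\|^2. \tag{9}$$
Replacing $\varphi$ by $\hat\varphi$ changes its square root by at most $\epsilon_n$. So $\hat V$ converges in distribution to (9) evaluated at $\beta_m$. By Step 3, this tends in probability to $V_0$ as $m\to\infty$.

Finally, Lemma 1(b) gives $\hat B\rightsquigarrow B$. The statement about coverage now follows from Lemma 1(c). □

### A.3 Proofs of Corollaries 1 and 2

*Corollary 1.* We first show that under overlap, with $\mathcal U$ empty, $\mathcal N$ consists of the square-integrable functions of $X$. These clearly belong to $\mathcal N$.

For the converse, let $\nu$ be the product of the law of $X$ and the given product measure. It is equivalent to the law of $(X,Y)$. For a missingness pattern $M$, the joint density of $(X,Y)$ and that pattern is a function of the coordinates observed under $M$, multiplied by a positive imputation density. The set $\Omega_M$ on which it is positive therefore depends only on those coordinates.

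If $f\in\mathcal N$, then $f=\mathsf Ef$. So on $\Omega_M$ it agrees $\nu$-almost everywhere with a function of the same coordinates. Fix $j$. By overlap, the sets $\Omega_M$ for patterns missing $Y_j$ cover the space up to a null set. Neither these sets nor the values of $f$ on them depend on $y_j$. Hence $f$ does not depend on $y_j$, almost everywhere. This holds for every $j$ and $\nu$ is a product, so $f$ is a function of $X$.

In case (a), the law of $Y$ given $X$ under $P$ is $p_{\theta^*}$. So $E(s\mid X)=0$, and $h\perp\mathcal N$. In case (b), $\mathcal N$ consists of constants, and $Ps=0$. In case (c), $\mathsf Es=\int s\,p_{\theta^*}(y\mid X)\,dy=0$ on $\mathcal U$, so the imputer is compatible. Any $f\in\mathcal N$ then satisfies $P\{f^2P(\mathcal U\mid X,Y)\}=0$, so $\mathcal N=\{0\}$. Theorem 1 applies in each case. □

*Corollary 2.* The score is $s=\sum_jI_js_j(H_{j+1})$, where $s_j$ is the score of the $j$th conditional model. So the imputer is compatible. Let $\mathcal F_j$ be generated by the arm, $H_j$, and the missingness indicators up to and including visit $j$. On $\{I_j=1\}$, the law of $Y_j$ given $\mathcal F_j$ is $p_{\theta^*}(\cdot\mid H_j)$. Define
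$$L_jf=I_j\{E(f\mid\mathcal F_j,Y_j)-E(f\mid\mathcal F_j)\}.$$

Consider $f=I_lf_l(H_{l+1})$. If $l<j$, then $L_jf=0$. If $l\ge j$, then $I_j=1$ implies that all later indicators $I_{j'}$ equal one. Integrating out $Y_l,Y_{l-1},\dots$ in turn shows that $L_jf=I_j\psi(H_{j+1})$ for some function $\psi$. Functions of this form make up a closed subspace and $L_j$ is bounded, so the same holds for every $f\in\mathcal S$.

Now let $f\in\mathcal N$. On the event that $Y_j$ is missing, $f$ is $\mathcal F_j$-measurable, so $\psi(H_{j+1})=0$ there. By the positivity assumption, and because the conditional law of $Y_j$ is the same, $\psi(H_{j+1})=0$ almost surely on $\{I_j=1\}$. Since $E(I_js_j\mid\mathcal F_j)=0$,
$$\langle f,I_js_j\rangle=\langle L_jf,I_js_j\rangle=0 .$$
Hence $h\perp\mathcal N$, and Theorem 1 applies. □

### A.4 Proof of Proposition 1

By (3),
$$V=(W-D)+2\{\langle\varphi,h\rangle-(B-D)\}+(B-D)=W-B+2\langle\varphi,h\rangle. \tag{10}$$

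(a) Now $\epsilon_n=O_p(n^{-1/2})$, so the bounds in Step 2 of A.2 give
$$\hat d^T\hat R\hat c=\sum_kw_k\Delta_k(T_\lambda\varphi)-\langle T_\lambda\varphi,\mathsf Q\varphi\rangle+o_p(1).$$
The limit is the sample covariance of $F_k(T\varphi)$ and $F_k(\varphi)$, minus $\langle T\varphi,\mathsf Q\varphi\rangle$. By (2), its mean is $\langle T\varphi,Kh\rangle=\langle\varphi,h\rangle-\eta\langle T\varphi,h\rangle$.

We have $T\varphi=TKG+\eta^{-1}\Pi_{\mathcal N}\varphi$ and $\|TKG\|\le\|G\|$. Since $h\perp\mathcal N$, it follows that $|\langle T\varphi,h\rangle|\le\|G\|\|h\|$. Also $\|\mathsf QT\varphi\|\le\|G\|$, so the variance of the limit is at most $2CB\|G\|^2/(m-1)$.

Finally, $\hat W$ tends to $W$ in probability, and the limit of $\hat B$ has mean $B$ and variance $2B^2/(m-1)$. The claim follows from (10).

(b) By (2),
$$B(G,\varphi)=\langle KG,\varphi+h\rangle=W-\|\Pi_{\mathcal N}\varphi\|^2+\langle\varphi,h\rangle .$$
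Substituting in (10) gives (5). □

### A.5 Proof of Theorem 2

(a) Elements of $\mathcal N$ are fixed by $\mathsf E$. So $\mathsf Eh=\mathsf Eh_0+\Pi_{\mathcal N}h$, and $\mathsf Eh_0\perp\mathcal N$. Therefore
$$V=V_0+a_h^2+2\langle\Pi_{\mathcal N}\varphi,\Pi_{\mathcal N}h\rangle,\qquad a_h^2=B-D-\|\mathsf Eh_0\|^2, \tag{11}$$
where the second identity uses (3). The Cauchy–Schwarz inequality gives $V_-\le V\le V_+$.

Step 4 of A.2, with $\varphi$ omitted, gives $n^{-1}\sum_i\hat h_{i\cdot}^2\rightsquigarrow\|\mathsf Eh_0\|^2$. Also $\hat B\rightsquigarrow B$ and $\hat D\rightsquigarrow D$, so $\hat a_h\rightsquigarrow a_h$.

By Steps 1 and 2 and the first bound in (8), $\hat a_\varphi^2$ tends in probability to $\eta\langle\varphi,T\varphi\rangle$ for fixed $m$. This tends to $a_\varphi^2$, because $\eta T\to\Pi_{\mathcal N}$ strongly as $\eta\to0$. None of these limits depends on the shift.

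(b) If $a_\varphi a_h=0$, the imputer itself will do. Otherwise put $x=\Pi_{\mathcal N}h$ and $y=\pm(a_h/a_\varphi)\Pi_{\mathcal N}\varphi$. These have equal norms. Both have mean zero, because $1\in\mathcal N$.

Let $\mathsf R$ be the reflection of $\mathcal N$ in the hyperplane orthogonal to $x-y$, or the identity if $x=y$. It is an isometry that fixes $1$ and sends $x$ to $y$. Define, componentwise,
$$s'=s+(\mathsf R-I)\Pi_{\mathcal N}s .$$
Then $s'\in\mathcal S^p$, $Ps'=0$ and $\mathsf Qs'=\mathsf Qs$. Moreover, $\mathsf Es'$ is the sum of $\mathsf E(s-\Pi_{\mathcal N}s)$, which is orthogonal to $\mathcal N$, and $\mathsf R\Pi_{\mathcal N}s$. Hence $P(\mathsf Es'\,\mathsf Es'^T)=A$.

Consider the imputer that keeps $q_\theta$ and draws from the normal law in Condition 1(ii), with $s'$ in place of $s$. This is the large-sample posterior of a correct observed-data model with score $\mathsf Es'$. It is a calibrated, compatible twin, with $h'=h_0+y$. By (11), its variance is $V_\pm$.

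(c) As in A.1, take both imputers' draws to be exactly normal. The resulting error is $o(1)$ in total variation, uniformly in $\delta$. Given the data and the common centre of the $m$ draws, the release has the same law under both twins.

After mixing over $\delta$, this centre has conditional law $N\{A^{-1}\Delta_0(s),\rho^2I\}$ under one twin and $N\{A^{-1}\Delta_0(s'),\rho^2I\}$ under the other. The total variation distance between these laws is at most
$$\frac{|A^{-1}\Delta_0(s)-A^{-1}\Delta_0(s')|}{2\rho}.$$
By calibration, each of the two vectors has mean squared length $\operatorname{tr}A^{-1}$. Taking expectations gives the stated bound.

Finally, suppose a rule is stable with limit $v$ and is conservative for a twin with variance $V'>v$. Let $\mathcal A_n$ be the event that the rule is below $(v+V')/2$. For every $\delta$, its probability tends to one under the imputer and to zero under the twin, as $n\to\infty$ and then $m\to\infty$. By Fatou's lemma and dominated convergence, the same holds after mixing over $\delta$. This contradicts the bound when $\rho>(\operatorname{tr}A^{-1})^{1/2}$. □
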